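# Border rank is not multiplicative: a proof without computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christandl, Gesmundo and Jensen proved that border rank is not multiplicative under the tensor product, by exhibiting a $3\times3\times3$ tensor of border rank $5$ whose tensor square has border rank at most $24$. Their proof needs a decomposition found by numerical search and the rank of a $9\times 9$ matrix. We prove the same bounds with neither, using the tensor whose slices are the identity, a cyclic shift and $\operatorname{diag}(0,1,2)$. The argument extends to show that every pair of $3\times3\times3$ tensors of border rank $5$ violates multiplicativity.

## 1. Introduction

We work over $\mathbb C$. The *rank* $\mathrm R(T)$ of a tensor $T\in V_1\otimes\dots\otimes V_k$ is the least number of tensors $v_1\otimes\dots\otimes v_k$ with sum $T$. The *border rank* $\underline{\mathrm R}(T)$ is the least $r$ such that $T$ is a limit of tensors of rank at most $r$. If $S$ and $T$ have order three, then $S\otimes T$ is regarded as a tensor of order six. Directly from the definition, rank is subadditive under sums and submultiplicative under $\otimes$.

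### Previous results

Christandl, Jensen and Zuiddam [CJZ] showed that rank can be strictly submultiplicative, and left the case of border rank open. Christandl, Gesmundo and Jensen [CGJ, Theorem 1.1 and Proposition 3.1] settled it with a tensor $T\in\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$ such that
$$\underline{\mathrm R}(T)=5,\qquad \underline{\mathrm R}(T\otimes T)\le 24 .$$

To my knowledge, their direct proof is the simplest one known. It has three steps.

1. The lower bound follows from the Koszul flattening inequality, after checking that a $9\times9$ integer matrix with $54$ nonzero entries is nonsingular.
2. For a certain rank-one tensor $Z$, both $T-Z$ and $T-2Z$ have rank $4$. The decomposition of $T-Z$ was found with the numerical software Bertini, and is verified by expanding its $27$ coordinates.
3. A difference-of-squares identity from [CJZ] gives the bound $16+4+4$.

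Sections 4 and 5.1 of [CGJ] give a geometric alternative to step 2. It requires that the tensors of border rank at most $4$ form an irreducible hypersurface of degree $9$, a theorem of Strassen [S], and it evaluates a $9\times9$ determinant depending on a parameter. Ballico, Bernardi, Gesmundo, Oneto and Ventura [BBGOV] developed this geometric method for other varieties.

### What is new

We write a tensor in $\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$ as a triple of $3\times3$ matrices, its *slices*:
$$(A,B,C)=e_1\otimes A+e_2\otimes B+e_3\otimes C .$$
The tensors of rank at most one are the triples $(\alpha M,\beta M,\gamma M)$ with $M$ a matrix of rank one. Let $I$ be the identity matrix, let $E_{ij}$ be the matrix units, and put
$$P=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&0&0\\0&1&0\\0&0&2\end{pmatrix}.$$

**Theorem 1.** *The tensor $T=(I,P,D)$ satisfies*
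$$\underline{\mathrm R}(T)=\mathrm R(T)=5,\qquad \underline{\mathrm R}(T\otimes T)\le \mathrm R(T\otimes T)\le 24<5^2 .$$
*In particular, border rank is not multiplicative under the tensor product.*

This is the theorem of [CGJ], in the same format and with the same bounds. The example and its proof are new. We keep the one-line identity of step 3 and remove the computations in steps 1 and 2.

The new observation is that the two drops in rank needed in step 2 can come from collisions of eigenvalues. If $X$ is diagonalizable, then $(I,X,\operatorname{diag}(a,b,c))$ has rank at most $4$ as soon as two of $a,b,c$ coincide. Varying the single entry $c$ therefore gives rank at most $4$ twice, at $c=a$ and at $c=b$. The diagonal slice also reduces the lower bound to inspecting a matrix with three nonzero positions.

The complete proof is in Section 2 and uses no result from the literature. Since the upper bound holds for any diagonalizable $X$, it also gives the following stronger statement, which to my knowledge is new.

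**Theorem 2.** *For all $S,T\in\mathbb C^3\otimes\mathbb C^3\otimes\mathbb C^3$ we have $\underline{\mathrm R}(S\otimes T)\le24$. Hence $\underline{\mathrm R}(S\otimes T)<\underline{\mathrm R}(S)\,\underline{\mathrm R}(T)$ whenever $S$ and $T$ both have border rank $5$.*

## 2. Proof of Theorem 1

**Lemma 3 (upper bounds).** *If $X$ and $X'$ are diagonalizable $3\times 3$ matrices, then*
$$\mathrm R(I,X,D)\le5\qquad\text{and}\qquad \mathrm R\big((I,X,D)\otimes(I,X',D)\big)\le24 .$$

*Proof.* Write $X=\sum_{i=1}^3\lambda_iQ_i$, where the $Q_i$ are rank-one projections with sum $I$. For every scalar $t$, the tensor
$$(I,X,tI)=\sum_{i=1}^3(Q_i,\lambda_iQ_i,tQ_i)$$
has rank at most $3$.

Put $U=(I,X,\operatorname{diag}(0,1,1))$ and $Z=(0,0,E_{33})$. Then
$$U=(I,X,I)-(0,0,E_{11})\qquad\text{and}\qquad U-Z=(I,X,0)+(0,0,E_{22})$$
both have rank at most $4$. So $(I,X,D)=U+Z$ has rank at most $5$.

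Define $U'$ from $X'$ in the same way. Then
$$(U+Z)\otimes(U'+Z)=(U-Z)\otimes(U'-Z)+2\,U\otimes Z+2\,Z\otimes U' ,$$
and the right-hand side has rank at most $16+4+4=24$. ∎

For the lower bound we use Friedland's symmetrization condition [F, §§1 and 4]. It is another form of Strassen's equation [S], which also underlies the flattening in [CGJ]. Its proof is a count of linear equations.

**Lemma 4.** *If $(A,B,C)$ has border rank at most $4$, then there is a nonzero $3\times3$ matrix $L$ such that $LA$, $LB$ and $LC$ are symmetric.*

*Proof.* Suppose first that the rank is at most $4$. Then $A,B,C$ are linear combinations of four rank-one matrices $u_iv_i^{\mathsf T}$. Each condition $Lu_i\in\mathbb Cv_i$ consists of two homogeneous linear equations in the entries of $L$. These eight equations in nine unknowns have a solution $L$ of norm $1$. Each $Lu_iv_i^{\mathsf T}$ is then a multiple of the symmetric matrix $v_iv_i^{\mathsf T}$, so $LA$, $LB$ and $LC$ are symmetric.

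If $(A,B,C)$ is the limit of a sequence of tensors of rank at most $4$, choose such a matrix for each term. A subsequence of these matrices converges to some $L$ of norm $1$, and symmetry is preserved in the limit. ∎

*Proof of Theorem 1.* The matrix $P$ is diagonalizable because $P^3=I$. Lemma 3 therefore gives $\mathrm R(T)\le5$ and $\mathrm R(T\otimes T)\le24$.

Suppose that $L$, $LP$ and $LD$ are symmetric. Then $LD=(LD)^{\mathsf T}=DL$. The diagonal entries of $D$ are distinct, so $L=\operatorname{diag}(\ell_1,\ell_2,\ell_3)$. But
$$LP=\begin{pmatrix}0&\ell_1&0\\0&0&\ell_2\\ \ell_3&0&0\end{pmatrix}$$
is symmetric only if $L=0$. By Lemma 4, $\underline{\mathrm R}(T)\ge5$. ∎

**Remark.** The decompositions in [CGJ] are rational, whereas diagonalizing $P$ uses cube roots of unity. For a rational example, replace the last row of $P$ by $(-2,1,2)$. The new matrix has eigenvalues $1,-1,2$, so the decompositions in Lemma 3 are defined over $\mathbb Q$. The last row of $LP$ becomes $(-2\ell_3,\ell_3,2\ell_3)$, and symmetry again forces $L=0$.

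## 3. Proof of Theorem 2

The group $G=\mathrm{GL}_3\times\mathrm{GL}_3\times\mathrm{GL}_3$ acts by changing bases in the three factors. In terms of slices, it takes invertible linear combinations of them, and multiplies all of them on the left and on the right by invertible matrices.

Let $\mathcal N$ be the set of tensors that are $G$-equivalent to $(I,X,D)$ for some diagonalizable $X$. Changing bases in the six factors of $S\otimes T$ preserves rank. So Lemma 3 gives $\mathrm R(S\otimes T)\le24$ for all $S,T\in\mathcal N$.

The tensor product is continuous, so it suffices to show that the closure $\overline{\mathcal N}$ is the whole space. This closure is $G$-invariant. We show in turn that it contains the following tensors.

1. *Every $(I,X,D)$.* Diagonalizable matrices are dense.

2. *Every $(I,X,Y)$ in which $Y$ has eigenvalues $-\lambda,0,\lambda$ for some $\lambda$.* If $\lambda\ne0$, then $I+\lambda^{-1}Y$ has eigenvalues $0,1,2$ and is conjugate to $D$. Hence $(I,X,Y)$ is equivalent to a tensor of type 1. If $\lambda=0$, conjugate so that $Y$ is strictly upper triangular. Then $Y$ is the limit as $\varepsilon\to0$ of $Y+\varepsilon\operatorname{diag}(-1,0,1)$, whose eigenvalues are $-\varepsilon,0,\varepsilon$.

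3. *Every $(I,X,Y)$.* Subtract multiples of the first slice to make $X$ and $Y$ traceless. The homogeneous polynomial $\det(sX+tY)$ vanishes at some $(s,t)\neq(0,0)$. After an invertible linear change of the last two slices, $Y$ is therefore traceless and singular. Its eigenvalues then have the form $-\lambda,0,\lambda$, so the tensor is of type 2.

4. *Every $(A,B,C)$.* If $A$ is invertible, this tensor is equivalent to $(I,A^{-1}B,A^{-1}C)$, which is of type 3. Invertible matrices are dense. ∎

For example, the alternating tensor $e_1\wedge e_2\wedge e_3$ has border rank $5$ (see [CGLV, §1.3], where it is called $T_{skewcw,2}$). It is shown there that its border rank is strictly submultiplicative under the Kronecker square, in which the six factors are grouped into three. Theorem 2 shows that a strict inequality already holds before the factors are grouped.

## References

[BBGOV] E. Ballico, A. Bernardi, F. Gesmundo, A. Oneto and E. Ventura, *Geometric conditions for strict submultiplicativity of rank and border rank*, arXiv:1909.03811.

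[CGJ] M. Christandl, F. Gesmundo and A. K. Jensen, *Border rank is not multiplicative under the tensor product*, SIAM J. Appl. Algebra Geom. 3 (2019), 231–255; arXiv:1801.04852.

[CGLV] A. Conner, F. Gesmundo, J. M. Landsberg and E. Ventura, *Rank and border rank of Kronecker powers of tensors and Strassen's laser method*, arXiv:1909.04785.

[CJZ] M. Christandl, A. K. Jensen and J. Zuiddam, *Tensor rank is not multiplicative under the tensor product*, Linear Algebra Appl. 543 (2018), 125–139; arXiv:1705.09379.

[F] S. Friedland, *On tensors of border rank $l$ in $\mathbb C^{m\times n\times l}$*, arXiv:1003.1968.

[S] V. Strassen, *Rank and optimal computation of generic tensors*, Linear Algebra Appl. 52/53 (1983), 645–685.
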